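\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tumor Growth with Nutrients: A Short Proof of Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jacobs, Kim and Tong on the $C^{1,\alpha}$-regularity of tumor patches that grow on a non-diffusing nutrient. The main observation is that a fractional power of the time-integrated pressure is a lower barrier for the pressure. The elliptic maximum principle then shows that the hitting time of the patch is $C^\alpha$ for every $\alpha<1$, with no geometric assumption. This removes the boundary Harnack principle, the moving barriers and the bootstrap from the original proof.
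\end{abstract}
\maketitle

\section{Introduction}

Consider a tumor whose cells cannot overlap, do not die, and feed on a nutrient that does not diffuse. Its density $\rho$, its pressure $p$ and the nutrient $n$ solve
\begin{equation}\label{P}\tag{P}
\left\{\begin{array}{l}
\rho_t-\nabla\cdot(\rho\nabla p)=n\rho,\quad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\\[4pt]
n_t=-n\rho
\end{array}\right.
\end{equation}
in $\R^d\times[0,\infty)$, with initial data $\rho_0=\chi_{\Omega_0}$ and $n_0$ (see \cite{MRS,PQV}). When diffusion or cell death is added, simulations show dendritic growth. In contrast, Jacobs, Kim and Tong \cite[Theorem 2.7]{JKT} proved that \eqref{P} is regularizing. Under a reflection condition on $n_0$, the boundary of the patch $\{\rho=1\}$ is $C^{1,\alpha}$ for every $\alpha<1$ once the patch is large, however rough $\Omega_0$ may be. Our goal is a simpler proof of this theorem.

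\medskip

As in \cite{JKT}, we use the Baiocchi transform $w$, the consumed nutrient $\eta$, and the hitting time $T_x$:
\[
w(x,t):=\int_0^tp(x,s)\,ds,\qquad \eta:=n_0-n,\qquad T_x:=\inf\{t:w(x,t)>0\}\in[0,\infty].
\]
Outside $\Omega_0$ they satisfy the obstacle problem
\begin{equation}\label{obstacle}
\Delta w=(1-\eta)\chi_{\{w>0\}},\qquad \eta(x,t)=n_0(x)\big(1-e^{-(t-T_x)_+}\big).
\end{equation}
Reflection rules out cusps, so the classical theory \cite{Caf98,Blank} applies as soon as $T_x$ is H\"older continuous. The difficulty lies in this last property, which bounds the speed of the free boundary from below.

\medskip

In \cite{JKT} it is obtained as follows. One waits until the boundary has a small Lipschitz constant. Dahlberg's boundary Harnack principle then compares $p$ with a harmonic function in a cone. This bound is fed into an expanding radial barrier, which requires a comparison principle for $(\rho,p)$ and the complementarity relation. The outcome is one H\"older exponent. To reach all $\alpha<1$, one applies the obstacle theory and repeats the argument with wider cones.

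Later works treat the hitting time in related models. For diffusing nutrients, Collins, Jacobs and Kim \cite{CJK} obtain a dimensional H\"older exponent from an Aronson--B\'enilan estimate, a Hopf--Lax inequality and a barrier construction. Collins, Kim and Munoz \cite{CKM} derive the Hopf--Lax inequality directly. When $\Omega_0$ satisfies an interior ball condition, they also show that $T_x$ is Lipschitz, by comparing translates of the solution with a copy reparametrized in time. Their source term is assumed to be Lipschitz in space, and the viscosity approach in \cite{Zhang} assumes a H\"older source. In \eqref{P} the source is $n_0e^{-(t-T_x)_+}$, so such a hypothesis is essentially what has to be proved. See also \cite{MPQ} for growth rates that depend on the pressure.

\medskip

Our argument uses the solution as its own barrier. Where the patch first arrives we have $\Delta w\approx1$, and we show that $|\nabla w|^2\le(2+o(1))w$. Hence $w^\gamma$ is subharmonic there for every $\gamma\in(\frac12,1)$. It vanishes on the free boundary, while $p=w_t$ is superharmonic in the patch. The maximum principle gives
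\[
w_t\ge c\,w^{\gamma}.
\]
Integrating with $\gamma=1-\alpha/2$, we get $t-T_x\le Cw(x,t)^{\alpha/2}$. Since $\sqrt w$ is Lipschitz in space, the choice $t=T_y$ yields $T_y-T_x\le C|x-y|^\alpha$. The shape of the patch plays no role, and all exponents come at once.

The rest of the proof follows the outline of \cite{JKT}. The time-integrated system and the reflection comparison are theirs, the latter building on \cite{FK}. We reprove what we need of both from the definition of weak solutions. We finish with the same known theorem on the obstacle problem, applied only once. Our gradient bound is of the type found in \cite{Modica,AP}, and its proof combines Bernstein's computation with a blow-up along a maximizing sequence, as in \cite{AC}. Bounding $w_t$ from below by the maximum principle has a precedent in Caffarelli's work on the Stefan problem \cite{Caf78}. To our knowledge, the use of $w^\gamma$ as a barrier for the pressure is new.

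\medskip

Section \ref{sec:results} states the results, and Section \ref{sec:system} derives the time-integrated system. Section \ref{sec:reg} proves the regularity theorem; the new argument is in Section \ref{sec:hit}. Section \ref{sec:const} adds a short proof of the master dynamics of \cite{JKT}. For completeness, the appendix proves the quoted theorem on the obstacle problem with the uniform constants that we use.

\section{Summary of Main Results}\label{sec:results}

\subsection{Weak solutions}
Throughout, $\Omega_0\subset\R^d$ has finite positive measure, $\rho_0=\chi_{\Omega_0}$, and $n_0\ge0$ is bounded. We write $B_r=B_r(0)$.

\begin{definition}\label{def:weak}
Non-negative functions $(\rho,p,n)$ form a weak solution of \eqref{P} if, for every $\tau>0$,
\[
\rho\in C([0,\tau];L^1(\R^d)),\quad p\in L^2([0,\tau];H^1(\R^d)),\quad n\in L^\infty(\R^d\times[0,\tau]),
\]
if $\rho\le1$ and $p(1-\rho)=0$, and if $\rho_t-\Delta p=n\rho$ and $n_t=-n\rho$ hold in distributions with initial data $(\rho_0,n_0)$.
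\end{definition}

This is \cite[Definition 2.1]{JKT} without its $BV$ requirements. Existence and uniqueness are proved there. We use neither, since our results apply to every weak solution. Set
\[
U_t:=\{w(\cdot,t)>0\},\qquad T(R):=\inf\{t:\rho(\cdot,t)=1\hbox{ a.e.\ in }B_R\},\qquad w_\infty:=\lim_{t\to\infty}w(\cdot,t).
\]

\subsection{Regularity of the hitting time and of the patch boundary}
The first result needs no further assumption on the data.

\begin{theorem}[Hitting time]\label{thm:hit}
For all $\alpha\in(0,1)$ and $\tau>0$, the function $x\mapsto\min\{T_x,\tau\}$ belongs to $C^\alpha_{\rm loc}(\R^d\setminus\overline{\Omega_0})$.
\end{theorem}

For an open half-space $H$, let $x_H$ be the mirror image of $x$ in $\partial H$, and let $u_H(x):=u(x_H)$. If the super-level sets of $n_0$ satisfy \emph{$r$-reflection} in the sense of \cite{FK,JKT}, then
\begin{equation}\label{refl}
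n_0\le(n_0)_H\ \hbox{ in }H,\quad\hbox{for every open half-space $H$ disjoint from $B_r$.}
\end{equation}
This is the only consequence of $r$-reflection that we need.

\begin{theorem}[Boundary regularity]\label{thm:reg}
Let $\alpha\in(0,1)$. Suppose that $\Omega_0\subset B_r$ and that $n_0\in C^\alpha_{\rm loc}(\R^d)$ satisfies \eqref{refl}. Let $R>3r$ and $T(R)\le\tau<\infty$. Then for $t\in[T(R),\tau]$ we have $\rho(\cdot,t)=\chi_{U_t}$ and
\[
\partial U_t=\{g_t(\omega)\omega:\omega\in S^{d-1}\},\qquad g_t\ge R-2r,\qquad\sup_{T(R)\le t\le\tau}\|g_t\|_{C^{1,\alpha}(S^{d-1})}<\infty.
\]
Moreover, $T(R)$ is finite if $n_0\ge1$, or if $\overline{B_R}\subset\{w_\infty>0\}$.
\end{theorem}

For $n_0\in C^1$ this holds with every $\alpha<1$. It therefore contains both cases, $n_0\ge1$ and $n_0<1$, of \cite[Theorem 2.7 and Corollary 5.15]{JKT}, and the dimensional constant there can be taken to be $c_d=3$. It also allows $n_0$ to cross the value $1$ or to vanish. The bound depends on the solution and on $\alpha$, $R$ and $\tau$, and it is not explicit.

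\subsection{Constant initial nutrient}
Let $(\rho_*,p_*)$ and $(\rho_\dag,p_\dag)$ solve
\[
\partial_t\rho_*-\Delta p_*=\rho_0,\qquad \partial_t\rho_\dag-\Delta p_\dag=\tfrac1d\nabla\cdot(x\rho_\dag),
\]
with initial density $\rho_0$ and with the regularity and constraints of Definition \ref{def:weak}.

\begin{theorem}[Master dynamics, {\cite[Theorem 2.8]{JKT}}]\label{thm:master}
Let $n_0>0$ be constant and let $m(t):=1+n_0\int_0^te^{(n_0-1)s}\,ds$. Then $\int\rho(x,t)\,dx=m(t)|\Omega_0|$, and
\[
\rho(x,t)=\rho_*(x,m(t)-1)=\rho_\dag\big(m(t)^{-1/d}x,\ln m(t)\big).
\]
\end{theorem}

\section{The Time-Integrated System}\label{sec:system}

The facts in this section are standard (cf.\ \cite[Section 4]{JKT}). We first check that the density cannot decrease.

\begin{lemma}\label{lem:mono}
Let $(\rho,p)$ have the regularity and constraints of Definition \ref{def:weak}, and let $\rho_t-\Delta p=f$ with $0\le f\in L^\infty$. Then $\rho$ is non-decreasing in time, and $w(1-\rho)=0$ a.e.\ at each time.
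\end{lemma}

\begin{proof}
For $s<t$ and compactly supported $\psi\in H^1(\R^d)$,
\begin{equation}\label{weak}
\int\psi\,\big(\rho(\cdot,t)-\rho(\cdot,s)\big)=\int_s^t\!\!\int \big(f\psi-\nabla p\cdot\nabla\psi\big).
\end{equation}
Let $t$ be a Lebesgue point of $(\nabla p,f)$, viewed as a map into $L^2_{\rm loc}$, at which $p(1-\rho)=0$. Given $0\le\vp\in C_c^\infty$, take $\psi=\vp\min\{p(\cdot,t)/\e,1\}$. The left side of \eqref{weak} is non-negative, because $\rho(\cdot,t)=1$ where $\psi>0$. Dividing by $t-s$ and letting $s\uparrow t$, we find that at time $t$
\[
0\le\int \big(f\psi-\nabla p\cdot\nabla\psi\big)\le\int \big(f\vp-\min\{p/\e,1\}\nabla p\cdot\nabla\vp\big).
\]
Letting $\e\to0$ gives $\int (f\vp-\nabla p\cdot\nabla\vp)\ge0$ for a.e.\ $t$, so $\rho$ is non-decreasing by \eqref{weak}. Consequently $0\le w(1-\rho)\le\int_0^tp(1-\rho)\,ds=0$.
\end{proof}

For a weak solution of \eqref{P} we have $n=n_0\exp(-\int_0^t\rho\,ds)\ge e^{-t}n_0$ and $\eta=\int_0^tn\rho\,ds\in[0,n_0]$. Thus at each time
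\begin{equation}\label{elliptic}
\rho-\Delta w=\rho_0+\eta,\qquad w(1-\rho)=0.
\end{equation}
In particular $|\Delta w|\le M:=1+\|n_0\|_{L^\infty}$, so $w(\cdot,t)\in W^{2,q}_{\rm loc}\cap C^1$ for all $q<\infty$.

\begin{lemma}\label{lem:basic}
Every weak solution of \eqref{P} has the following properties.
\begin{enumerate}[(a)]
\item $\sqrt{w(\cdot,t)}$ is $L$-Lipschitz with $L=L(d,M)$, and tends to $0$ at infinity. Also, $w$ is continuous in $(x,t)$, and $U_t=\{x:T_x<t\}$.
\item $\rho(\cdot,t)=\chi_{\Omega_0\cup U_t}$ a.e., \eqref{obstacle} holds outside $\Omega_0$, and
\begin{equation}\label{eta}
\eta(\cdot,t)=n_0\int_0^te^{s-t}\rho(\cdot,s)\,ds.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $w\ge0$, Harnack's inequality and the interior gradient estimate in $B_\ell(x)$ give $|\nabla w(x,t)|\le C_d(w(x,t)/\ell+M\ell)$ for all $\ell>0$. Optimizing in $\ell$ gives $|\nabla w|\le2L\sqrt w$. Decay and continuity follow from this and from $w\in C([0,\tau];L^2)$. The formula for $U_t$ holds because $w$ is continuous and non-decreasing in $t$.

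(b) We have $\rho(\cdot,t)=1$ on $\Omega_0\cup U_t$ by Lemma \ref{lem:mono}. Let $Z$ be the complement of this set. For $s\le t$, $w(\cdot,s)$ vanishes on $Z$, and hence so does $\Delta w(\cdot,s)$ almost everywhere. By \eqref{elliptic},
\[
\int_Z\rho(\cdot,s)=\int_Z\eta(\cdot,s)\le M\int_0^s\!\!\int_Z\rho,
\]
so $\rho(\cdot,t)=0$ on $Z$ by Gronwall's inequality. The remaining claims follow from $\eta=n_0(1-\exp(-\int_0^t\rho\,ds))$ and \eqref{elliptic}.
\end{proof}

\section{Regularity of the Tumor Patch}\label{sec:reg}

\subsection{H\"older continuity of the hitting time}\label{sec:hit}

Fix $x_0\notin\overline{\Omega_0}$, and let
\[
t_0:=\lim_{\delta\to0}\ \inf_{x\in B_\delta(x_0)}T_x.
\]
If $t_0=\infty$, then $\min\{T_x,\tau\}=\tau$ near $x_0$ and there is nothing to prove. We thus assume $t_0<\infty$, and consider the non-empty sets
\[
Q_\delta:=\{(x,t):x\in B_\delta(x_0),\ t\le t_0+\delta,\ w(x,t)>0\}
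\]
for $\delta$ so small that $B_\delta(x_0)\cap\Omega_0=\emptyset$. In $Q_\delta$, \eqref{obstacle} gives $\eta\le M(t_0+\delta-\inf_{B_\delta(x_0)}T_x)$. Hence
\begin{equation}\label{small}
\Delta w=1-\eta\ \hbox{ in }Q_\delta,\qquad\lim_{\delta\to0}\ \sup_{Q_\delta}\eta=0.
\end{equation}
We first sharpen the gradient bound to the one satisfied by the planar profile $\frac12(x_d)_+^2$.

\begin{lemma}[Gradient bound]\label{lem:grad}
$\displaystyle\Lambda:=\lim_{\delta\to0}\ \sup_{Q_\delta}\frac{|\nabla w|^2}{w}\le2$.
\end{lemma}

\begin{proof}
We know that $\Lambda\le4L^2$, and we may assume $\Lambda>0$. Choose $(x_j,t_j)\in Q_{1/j}$ along which the quotient tends to $\Lambda$, and set
\[
\lambda_j:=\sqrt{w(x_j,t_j)},\qquad u_j(y):=\lambda_j^{-2}w(x_j+\lambda_jy,t_j).
\]
Since $T_{x_0}\ge t_0$, we have $\lambda_j^2\le w(x_j,t_0+1/j)\to w(x_0,t_0)=0$. On $B:=B_{1/(2L)}$, Lemma \ref{lem:basic}(a) gives $\frac12\le\sqrt{u_j}\le\frac32$. So for any fixed $\delta$, the points $(x_j+\lambda_jy,t_j)$ with $y\in B$ lie in $Q_\delta$ when $j$ is large. By \eqref{small} and interior estimates, a subsequence of $u_j$ converges in $C^1_{\rm loc}(B)$ to a smooth function $u$ with
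\[
\Delta u=1,\qquad u(0)=1,\qquad G:=|\nabla u|^2-\Lambda u\le0,\qquad G(0)=0.
\]
Now $\nabla u(0)\ne0$, and $\nabla G(0)=0$ says that $\nabla u(0)$ is an eigenvector of $D^2u(0)$ with eigenvalue $\Lambda/2$. Therefore
\[
0\ge\Delta G(0)=2|D^2u(0)|^2-\Lambda\ge\tfrac12\Lambda^2-\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Let $\gamma:=1-\alpha/2>1/2$. Since $\alpha<1$, \eqref{small} and Lemma \ref{lem:grad} allow us to fix $\delta$ such that
\[
\Delta (w^\gamma)=\gamma w^{\gamma-1}\Big(1-\eta-\frac\alpha2\,\frac{|\nabla w|^2}{w}\Big)\ge0\quad\hbox{in }Q_\delta.
\]
Put $t_1:=t_0+\delta$, and take $0\le\zeta\in C_c^\infty(B_\delta(x_0))$ with $\zeta=1$ on $B':=B_{\delta/2}(x_0)$. Both $w^\gamma$ and $|\nabla (w^\gamma)|\le2Lw^{\gamma-1/2}$ are bounded in $Q_\delta$. Hence there is $A>0$ such that, at every time $s\le t_1$,
\[
\Delta(\zeta w^\gamma)\ge-A\chi_{B_\delta(x_0)}\quad\hbox{and}\quad\Delta w=1-\rho_0-\eta\ge\chi_{B_\delta(x_0)}-n_0\qquad\hbox{in }U_s.
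\]
Our barrier is $\phi:=(w+A^{-1}\zeta w^\gamma)(\cdot,s)$. It satisfies $-\Delta\phi\le n_0$ in $U_s$, and it vanishes on $\partial U_s$ and at infinity.

For $s<t\le t_1$, the function $v:=w(\cdot,t)-w(\cdot,s)$ is non-negative. Since $\rho=1$ in $U_s$ from time $s$ on, \eqref{elliptic} gives
\[
-\Delta v=\int_s^tn\ge e^{-t_1}(t-s)\,n_0\quad\hbox{in }U_s.
\]
By the maximum principle, $v\ge e^{-t_1}(t-s)\phi$ in $U_s$. With $c:=e^{-t_1}/A$, this implies
\[
w(x,t)-w(x,s)\ge c\,(t-s)\,w(x,s)^\gamma\qquad\hbox{for }x\in B',\ s<t\le t_1.
\]
So the non-decreasing function $t\mapsto w(x,t)^{\alpha/2}$ has derivative at least $c\alpha/2$ almost everywhere in $(T_x,t_1)$. It follows that
\begin{equation}\label{key}
(t-T_x)_+\le C\,w(x,t)^{\alpha/2}\qquad\hbox{for }x\in B',\ t\le t_1.
\end{equation}

Let $S_x:=\min\{T_x,t_1\}$. Given $x,y\in B'$, take $t=S_y$ in \eqref{key}. Since $w(y,S_y)=0$, we have $w(x,S_y)\le L^2|x-y|^2$, and so
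\[
S_y-S_x\le(S_y-T_x)_+\le CL^\alpha|x-y|^\alpha.
\]
Thus $S\in C^\alpha(B')$. By continuity and the definition of $t_0$, we get $S_{x_0}=t_0<t_1$. Hence $T_x=S_x$ near $x_0$, which proves the theorem.
\end{proof}

\subsection{Reflection geometry}

The next lemma is a form of \cite[Proposition 5.4]{JKT}, and the proof follows the same idea.

\begin{lemma}[Reflection comparison]\label{lem:refl}
Suppose that $\Omega_0\subset B_r$ and that \eqref{refl} holds. Then $w\le w_H$ in every open half-space $H$ disjoint from $B_r$. In particular,
\begin{enumerate}[(a)]
\item $e\cdot\nabla w(x,t)\le0$ whenever $|e|=1$ and $e\cdot x\ge r$;
\item $w(y,t)\le w(x,t)$ whenever $|y|\ge|x|+2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u:=w-w_H$ vanishes on $\partial H$. Since $\rho_0=0$ in $H$,
\begin{equation}\label{diff}
\Delta u\ge(\rho-\rho_H)-(\eta-\eta_H)\quad\hbox{in }H.
\end{equation}
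Testing $\Delta u\in L^1\cap L^2$ against $\min\{u_+/\e,1\}\in H^1_0(H)$ and letting $\e\to0$ shows that $\int_{H\cap\{u>0\}}\Delta u\le0$. By Lemma \ref{lem:basic}(b), we have $\{\rho>\rho_H\}\subset\{u>0\}\subset\{\rho=1\}$ in $H$, up to null sets. Using \eqref{eta} and \eqref{refl}, we deduce that at time $t$
\[
\int_H(\rho-\rho_H)_+=\int_{H\cap\{u>0\}}(\rho-\rho_H)\le\int_H(\eta-\eta_H)_+\le M\int_0^t\!\!\int_H(\rho-\rho_H)_+.
\]
By Gronwall's inequality all these terms vanish, so $\eta\le\eta_H$ in $H$. Now \eqref{diff} shows that $u$ is subharmonic in $H\cap\{u>0\}$, and the maximum principle gives $u\le0$ in $H$.

For (a), take $H=\{z:e\cdot z>e\cdot x\}$ and differentiate $u$ at $x\in\partial H$. For (b), let $H$ consist of the points closer to $y$ than to $x$. It is disjoint from $B_r$, since $|z-x|\le|x|+r\le|y|-r\le|z-y|$ for $z\in B_r$.
\end{proof}

\subsection{$C^{1,\alpha}$-regularity of the free boundary}

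We use the following special case of the regularity theory for the obstacle problem with H\"older data \cite{Caf98,Blank,Monneau}. This is the step for which \cite{JKT} quotes \cite[Theorem 7.2]{Blank}. A proof is included in Appendix \ref{app}.

\begin{prop}\label{prop:obs}
Let $\alpha,\kappa\in(0,1)$, $K\ge1$ and $|e_0|=1$. Let $u\ge0$ solve $\Delta u=f\chi_{\{u>0\}}$ in $B_1$, with $0\in\Gamma:=B_1\cap\partial\{u>0\}$. Suppose that
\begin{enumerate}[(i)]
\item $\sqrt u$ is $K$-Lipschitz, $[f]_{C^\alpha(B_1)}\le K$, and $f=1$ on $\Gamma$;
\item $e\cdot\nabla u\le0$ in $B_1$ for all unit vectors $e$ with $e\cdot e_0\ge\kappa$.
\end{enumerate}
Then $\Gamma$ coincides in $B_c$ with a graph in the direction $e_0$ whose $C^{1,\alpha}$-norm is at most $C$. Here $c,C>0$ depend only on $d,\alpha,\kappa,K$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $T(R)\le t\le\tau$. Since $\rho$ is monotone and $L^1$-continuous in time, $\rho(\cdot,t)=1$ a.e.\ in $B_R$. So $w(\cdot,t)>0$ a.e.\ in $B_R\setminus B_r$, and Lemma \ref{lem:refl}(b) gives $B_{R-2r}\subset U_t$. In particular $\Omega_0\subset U_t$, and $\rho(\cdot,t)=\chi_{U_t}$. The same lemma shows that $B_{|y|-2r}\subset U_\tau$ whenever $y\in U_\tau$. Since $U_\tau$ has finite measure, it lies in some ball $B_{R'}$.

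Write $R=3r+2\sigma$ and let $z\in\partial U_t$, so that $r+2\sigma\le|z|\le R'$. Then $B_\sigma(z)$ lies in the fixed annulus $\{r+\sigma\le|x|\le R'+\sigma\}$. By \eqref{obstacle} and Theorem \ref{thm:hit}, $\eta(\cdot,t)$ is bounded in $C^\alpha$ on this annulus, uniformly for $t\le\tau$, and it vanishes on $\partial U_t$. By Lemma \ref{lem:refl}(a),
\[
e\cdot\nabla w\le0\ \hbox{ in }B_\sigma(z)\qquad\hbox{if }|e|=1\hbox{ and }\ e\cdot\frac z{|z|}\ge\kappa:=\frac{r+\sigma}{r+2\sigma}.
\]
Hence Proposition \ref{prop:obs} applies to $\sigma^{-2}w(z+\sigma x,t)$ with $e_0=z/|z|$, and its constants are independent of $z$ and $t$. So $\partial U_t$ is uniformly $C^{1,\alpha}$ and uniformly transversal to the radial direction. Since $w$ is radially non-increasing outside $B_r$, each ray from the origin crosses $\partial U_t$ exactly once. This gives $g_t$ and its bound.

It remains to discuss the finiteness of $T(R)$. If $\overline{B_R}\subset\{w_\infty>0\}=\bigcup_tU_t$, it follows by compactness. Suppose that $n_0\ge1$. Since $|U_t|<\infty$, both $w(\cdot,t)$ and $\Delta w(\cdot,t)$ are integrable, so $\int\Delta w=0$ and $\int(\rho-\eta)=|\Omega_0|$. By \eqref{eta},
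\[
\frac d{dt}\int\rho=\frac d{dt}\int\eta=\int(n_0\rho-\eta)\ge|\Omega_0|.
\]
Thus some $U_t$ contains a point $y$ with $|y|\ge R+2r$, and then it contains $B_R$.
\end{proof}

\section{The Constant $n_0$ Case}\label{sec:const}

The identity for $\rho$ used below appears in weak form in \cite[Lemma 6.1]{JKT}. We observe that it is already an obstacle problem, so the subsequent analysis of Newtonian potentials can be skipped.

\begin{proof}[Proof of Theorem \ref{thm:master}]
For $\mu\ge1$, the problem
\begin{equation}\label{master}
\sigma-\Delta W=\mu\rho_0,\qquad0\le\sigma\le1,\qquad W\ge0,\qquad W(1-\sigma)=0
\end{equation}
has at most one solution $(\sigma,W)\in L^1\times H^1$. To see this, test the difference of two equations against $W_1-W_2$, and note that $(\sigma_1-\sigma_2)(W_1-W_2)\ge0$. We show that all three densities solve \eqref{master} with $\mu=m(t)$.

By \eqref{eta} and \eqref{elliptic}, $\eta_t=(n_0-1)\eta+n_0(\rho_0+\Delta w)$. Hence $\eta(\cdot,t)=\int_0^tm'(t-s)(\rho_0+\Delta w(\cdot,s))\,ds$. Inserting this in \eqref{elliptic}, we see that $\rho(\cdot,t)$ solves \eqref{master} with $\mu=m(t)$ and
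\[
W=w(\cdot,t)+\int_0^tm'(t-s)w(\cdot,s)\,ds,\qquad0\le W\le m(t)w(\cdot,t).
\]
Integration in space gives the formula for the mass.

By Lemma \ref{lem:mono}, $\rho_*(\cdot,s)$ solves \eqref{master} with $\mu=1+s$ and $W=\int_0^sp_*$.

Finally, $\sigma(x,s):=\rho_\dag(e^{-s/d}x,s)$ and $q(x,s):=e^{2s/d}p_\dag(e^{-s/d}x,s)$ satisfy $\sigma_s-\Delta q=\sigma$. By Lemma \ref{lem:mono} again, $\sigma(\cdot,s)$ solves \eqref{master} with $\mu=e^s$ and $W=\int_0^se^{s-s'}q(\cdot,s')\,ds'$.
\end{proof}

\appendix
\section{The Proof of Proposition \ref{prop:obs}}\label{app}

We use a standard improvement-of-flatness argument, in the spirit of \cite{Monneau}. It relies on two textbook facts about non-negative solutions of $\Delta u=f\chi_{\{u>0\}}$; see \cite{Caf98} or \cite[Chapter 5]{FR}.
\begin{itemize}
\item \emph{Non-degeneracy.} If $f\ge\frac12$ in $B_\ell(x)$ and $x\in\overline{\{u>0\}}$, then $\sup_{B_\ell(x)}u\ge\ell^2/(4d)$.
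\item \emph{Blow-ups.} If $f\equiv1$, $0\in\partial\{u>0\}$, and $\{u=0\}$ has positive upper density at $0$, then $\lambda^{-2}u(\lambda x)\to\frac12(e\cdot x)_+^2$ locally uniformly along a sequence $\lambda\to0$, for some unit vector $e$.
\end{itemize}
Call $u$ \emph{$\e$-flat} if $0\in\partial\{u>0\}$ and $|u-P|\le\e$ in $B_1$ for some profile $P=\frac12(e\cdot x+a)_+^2$ with $|e|=1$, $a\in\R$. If $f\ge\frac12$ and $\e<1/(4d)$, then $u(0)=0$ and non-degeneracy force
\begin{equation}\label{shift}
|a|\le2\sqrt{d\e}.
\end{equation}

\emph{Step 1. There is $\theta=\theta(d,\alpha)\in(0,\frac14)$ such that the following holds for all small $\e_0$. If $u$ is $\e$-flat with $\e\le\e_0$, and $|f-1|\le\e_0\e$ in $B_1$, then $\theta^{-2}u(\theta x)$ is $\theta^\alpha\e$-flat.}

For any profile $P$, Kato's inequality gives
\begin{equation}\label{kato}
\Delta|u-P|\ge-\|f-1\|_{L^\infty}.
\end{equation}
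Suppose the claim fails along a sequence $u_j$ with $\e_j\to0$ and $\|f_j-1\|_{L^\infty}=o(\e_j)$. After rotations the profiles are $P_j=\frac12(x_d+a_j)_+^2$, with $a_j\to0$ by \eqref{shift}. By \eqref{kato} and Caccioppoli's inequality, $h_j:=(u_j-P_j)/\e_j$ is bounded in $H^1_{\rm loc}(B_1)$. A subsequence converges in $L^2(B_1)$ to some $h\in H^1_{\rm loc}(B_1)$ with $|h|\le1$.

On compact subsets of $B_1\cap\{x_d>0\}$, $u_j$ and $P_j$ are eventually positive, so $h$ is harmonic there. On compact subsets of $B_1\cap\{x_d<0\}$ they eventually vanish, by non-degeneracy, so $h=0$ there. Thus $h$ has zero trace on $\{x_d=0\}$. By odd reflection there are $a\in\R$ and $b\perp e_d$ with
\[
|h-(x_d)_+(a+b\cdot x)|\le C_d|x|^3\quad\hbox{in }B_{1/2}.
\]
Let $P_j'$ be the profile with direction $(e_d+\e_jb)/|e_d+\e_jb|$ and shift $a_j+\e_ja$. Then $(P_j'-P_j)/\e_j\to(x_d)_+(a+b\cdot x)$ uniformly in $B_1$. By \eqref{kato} and the mean value inequality,
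\[
\limsup_{j\to\infty}\ \e_j^{-1}\sup_{B_\theta}|u_j-P_j'|\le\frac1{|B_\theta|}\int_{B_{2\theta}}C_d|x|^3\,dx\le C_d'\theta^3.
\]
This is a contradiction if $\theta$ was chosen with $C_d'\theta^3<\theta^{2+\alpha}$. From now on we fix such a $\theta$, and then a sufficiently small $\e_0=\e_0(d,\alpha)$.

\medskip

\emph{Step 2. There is $\ell_*=\ell_*(d,\alpha,\kappa,K)>0$ such that each $z\in\Gamma\cap B_{1/2}$ admits a scale $\ell\in[\ell_*,\frac12]$ for which $K\ell^\alpha\le\e_0^2$ and $\ell^{-2}u(z+\ell x)$ is $\e_0$-flat.}

Otherwise there are $u_j,z_j$, with the same $e_0$, for which no scale $\ell\ge1/j$ works. By (i), a subsequence of $j\,u_j(z_j+j^{-1/2}x)$ converges locally uniformly to a solution of $\Delta v=\chi_{\{v>0\}}$ in $\R^d$. By non-degeneracy $0\in\partial\{v>0\}$, and by (ii) $v$ vanishes on the cone $\{x\cdot e_0\ge\kappa|x|\}$. So $\lambda^{-2}v(\lambda x)$ is $\frac12\e_0$-flat for some $\lambda>0$. Then $\ell=\lambda j^{-1/2}$ works for large $j$, a contradiction.

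\medskip

\emph{Step 3. Iteration.} Let $\ell_k:=\theta^k\ell$. Since $|f-1|\le\e_0^2\theta^{k\alpha}$ in $B_{\ell_k}(z)$, Step 1 can be iterated. It produces affine functions $A_k$ with $|\nabla A_k|=1$ and
\[
|u-\tfrac12(A_k)_+^2|\le\e_0\theta^{k\alpha}\ell_k^2\ \hbox{ in }B_{\ell_k}(z),\qquad|A_k(z)|\le\ell_k/4,
\]
where the second bound comes from \eqref{shift}.

We need an elementary remark. Let $A,A'$ be affine with $|\nabla A|=1$ and $|A(z)|\le s/4$. If $|A_+^2-(A')_+^2|\le\mu s^2$ in $B_s(z)$ with $\mu<1/16$, then $|A-A'|\le C\mu s$ in $B_s(z)$. Indeed, on $B_{s/4}(z+\frac34s\nabla A)$ we have $A\ge s/4$, hence $A'>0$ and $|A-A'|\le4\mu s$; and $A-A'$ is affine.

Applied to $A_{k+1}$ and $A_k$, the remark gives $|A_{k+1}-A_k|\le C\ell_k^{1+\alpha}$ in $B_{\ell_{k+1}}(z)$. Summing the resulting bounds on the gradients and on the values at $z$, we find a unit vector $e_z$ with
\[
|u(x)-\tfrac12(e_z\cdot(x-z))_+^2|\le C|x-z|^{2+\alpha}\quad\hbox{in }B_{\ell_*}(z).
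\]
For nearby $z,z'\in\Gamma\cap B_{1/2}$, the remark with $s=2|z-z'|$ now gives
\[
|e_z-e_{z'}|\le C|z-z'|^\alpha,\qquad|e_z\cdot(z'-z)|\le C|z-z'|^{1+\alpha}.
\]
By (ii), $\Gamma$ is a Lipschitz graph in the direction $e_0$ near the origin, with constants depending only on $\kappa$. The second inequality shows that this graph is differentiable at $z$ with normal $e_z$. The first shows that the normal is $C^\alpha$. \qed

\end{document}
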